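\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mst}{\overline{\mathcal{M}}}
\newcommand{\Mc}{\overline{M}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Cartier divisors on the coarse moduli spaces of curves}
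\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line bundle on the moduli stack of stable pointed complex curves comes from the coarse moduli space exactly when all automorphisms act trivially on its fibres. For every genus $g\geq 3$ and any number $n$ of marked points, we show that this is equivalent to a short list of explicit congruences on the coefficients of the Hodge, cotangent and boundary classes. This determines the Picard group of the variety $\Mc_{g,n}$.

As an application of the same computations, we find the multiple of the Hodge class that generates the Picard group of the variety $M_g$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $g\geq 3$ and $n\geq 0$. Let $\Mst_{g,n}$ be the moduli stack of stable $n$-pointed complex curves of genus $g$, and let $\Mc_{g,n}$ be its coarse moduli space. Pullback identifies the Picard group of the projective variety $\Mc_{g,n}$ with a subgroup of finite index
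$$\Pic(\Mc_{g,n})\subset \Pic(\Mst_{g,n}).$$
We call the classes in this subgroup \textit{Cartier}.

The comparison between these two kinds of Picard group goes back to Mumford \cite{Mu}. Building on work of Harer \cite{Ha}, Arbarello and Cornalba \cite{AC} found a basis of the larger group, and also computed the Weil divisor class group of $\Mc_{g,n}$. Fringuelli and Viviani \cite{FV} extended both results to odd characteristic. For smooth hyperelliptic curves, the Picard groups of the stack and of the coarse space are compared in \cite{GV}. As far as we know, the problem of determining $\Pic(\Mc_{g,n})$ for general $g$ has remained open, even for $n=0$, and so has that of finding the generator of $\Pic(M_g)\cong\Z$. Unlike the class group, these groups depend on the automorphisms of curves lying in strata of arbitrary codimension.

In this article we solve both problems. Put $P=\{1,\ldots,n\}$. A class on the stack can be written uniquely as
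$$L=a\lambda+c\,\delta_{\irr}+\sum b_{i,S}\,\delta_{i,S},$$
where $0\leq i\leq g$ and $S\subset P$, with the usual conventions $\delta_{0,\{j\}}=-\psi_j$, $b_{i,S}=b_{g-i,P\setminus S}$ and $b_{0,\emptyset}=0$. Let $\Lambda(x)=\lcm(1,2,\ldots,x)$, and let $A_g$ be the least common multiple of the prime powers
$$2^k\leq g+1,\qquad 3^k\leq 2g+3,\qquad p^k\leq 2g+1\quad (p\geq 5).$$

\begin{theorem}[Theorem \ref{main}]
Suppose that $2g+1$ is not a power of $3$ and that $g+2$ is not a power of $2$. Then $L$ is Cartier if and only if
$$A_g\mid a,\qquad \Lambda(2g-1)\mid c,\qquad \Lambda(2g-2i+1)\mid b_{i,S}\ \mbox{ for all }(i,S),$$
and, for every prime power $q$ and every divisor $d$ of $q$ with $1<d<q$,
$$b_{i+(q-d)/2,\,S}\equiv b_{i,S}\pmod q\qquad\mbox{for all $S$ and all } 0\leq i\leq g-\frac{q-d}{2}.$$
\end{theorem}

The full statement covers all $g\geq 3$: in each of the two excluded families of genera, the conditions modulo one prime power have to be modified. There are three steps in the proof.

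\begin{itemize}
\item We label the nodes and marked points of a stable curve by the coefficients of $L$, and split the action of an automorphism on the fibre of $L$ into contributions from the components (Lemma \ref{local}). The contribution of $\lambda$ is a sum of Dedekind sums, whose largest possible order we compute (Proposition \ref{order}).
\item We obtain necessary conditions from curves built out of cyclic covers of the line with three branch points (Propositions \ref{odd} and \ref{even}).
\item We show that if an automorphism rotates a branch by an angle that the divisibility conditions do not kill, then the component carrying that branch is such a cover (Proposition \ref{large}). This is why no further conditions arise.
\end{itemize}

Analysing an automorphism component by component is the method of Harris and Mumford \cite{HM}. The relation between cyclic actions and Dedekind sums is classical; see \cite{AK} for characteristic classes of cyclic subgroups of mapping class groups, and \cite{As} for recent computations of determinants in genus three. For any one small genus the problem is a finite computation, and we claim no novelty for the numerical examples.

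For the moduli space $M_g$ of smooth curves, the answer depends on $g$ in a less regular way.

\begin{theorem}[Theorem \ref{smooth} and Corollary \ref{digits}]
The group $\Pic(M_g)$ is generated by $k_g\lambda$, where $k_g$ is given by the explicit formula \eqref{kg}. A prime $p\geq 5$ divides $k_g$ if and only if $p=\lfloor 2g/t\rfloor+1$ for some integer $t\geq 1$.
\end{theorem}

In particular, for every $g\geq 3$ there are line bundles on $M_g$ that do not extend to $\Mc_g$.

\subsection*{Outline}
Section \ref{s1} fixes notation and recalls the descent criterion. In section \ref{s2} we study the action of an automorphism of a smooth curve on the Hodge line. Section \ref{s3} derives the necessary conditions, and section \ref{s4} classifies the components carrying a rotation of large order. The main theorem is proved in section \ref{s5}, and section \ref{s6} treats $M_g$.

\section{Preliminaries}\label{s1}

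We work over $\mathbb C$ and assume $g\geq 3$ throughout. For a prime $p$, we identify the $p$-primary part of $\Q/\Z$ with $\Q/\Zp$. Congruences modulo a power of $p$ are read in $\Zp$.

\subsection{Line bundles on the moduli stack}

A \textit{type} is a pair $t=(i,S)$ with $0\leq i\leq g$ and $S\subset P$. When $S$ and $S'$ are disjoint, we write $(i,S)+(i',S')=(i+i',S\cup S')$.

Let $\lambda$ be the Hodge class, $\psi_j$ the cotangent classes, and $\delta_{\irr}$ the class of the divisor in $\Mst_{g,n}$ of curves with a non-separating node. Let $\delta_{i,S}=\delta_{g-i,P\setminus S}$ be the class of the divisor of curves with a node that cuts off a subcurve of genus $i$ with marked points $S$. We also set $\delta_{0,\{j\}}=\delta_{g,P\setminus\{j\}}=-\psi_j$.

\begin{theorem}[\cite{AC}]\label{ACthm}
The group $\Pic(\Mst_{g,n})$ is freely generated by $\lambda$, the classes $\psi_j$ and the boundary classes. The group $\Pic(\M_g)$ is freely generated by $\lambda$.
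\end{theorem}

So every class has a unique expression
\begin{equation}\label{L}
L=a\lambda+c\,\delta_{\irr}+\sum b_{i,S}\,\delta_{i,S},
\end{equation}
with one term for each unordered pair $\{(i,S),(g-i,P\setminus S)\}$ other than $\{(0,\emptyset),(g,P)\}$. We regard $b$ as a function on all types, with $b_{i,S}=b_{g-i,P\setminus S}$ and $b_{0,\emptyset}=0$.

\subsection{Descent to the coarse space}

An automorphism $\sigma$ of a stable pointed curve $C$ acts by pullback on the fibre of $L$ at $C$. We write the resulting scalar as $\exp(2\pi\sqrt{-1}\,\chi_\sigma(L))$ with $\chi_\sigma(L)\in\Q/\Z$, and use the same additive notation for all eigenvalues.

\begin{lemma}\label{descent}
The map $\Pic(\Mc_{g,n})\to\Pic(\Mst_{g,n})$ is injective. Its image consists of the classes $L$ such that $\chi_\sigma(L)=0$ for every curve $C$ and every $\sigma\in\Aut(C)$ of prime power order. The same holds for $M_g$ and $\M_g$.
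\end{lemma}

\begin{proof}
By \cite[Theorem 10.3]{Al}, pullback is an equivalence between vector bundles on the coarse space and vector bundles on the stack on whose fibres the stabilizers of closed points act trivially. A finite group is generated by its elements of prime power order.
\end{proof}

By a \textit{component} of $C$ we mean a connected component $Y$ of its normalization. Let $B_Y\subset Y$ be the set of \textit{special points}, that is, marked points and branches of nodes.

\begin{definition}
A special point $x\in B_Y$ is \textit{separating} if it is a marked point or a branch of a separating node. The \textit{type} of the $j$-th marked point is $(0,\{j\})$. The type of a branch of a separating node consists of the genus and the set of marked points of the part of $C$ on the other side of the node. The \textit{label} of $x$ is $b(x)=b_t$ if $x$ is separating of type $t$, and $b(x)=c$ otherwise.
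\end{definition}

Given $\sigma\in\Aut(C)$, let $\sigma_Y\in\Aut(Y)$ be the restriction of the least positive power of $\sigma$ that preserves $Y$. Let $\lambda(\sigma_Y)\in\Q/\Z$ be its eigenvalue on $\det H^0(Y,\omega_Y)$. For $x\in Y$, let $\theta_x\in\Q/\Z$ be the eigenvalue on the cotangent line $T^*_xY$ of the least positive power of $\sigma_Y$ that fixes $x$. The order of $\theta_x$ equals the order of the stabilizer of $x$ in $\langle\sigma_Y\rangle$. We define the \textit{local term}
$$\chi_Y=a\,\lambda(\sigma_Y)-\sum_{x\in B_Y/\langle\sigma_Y\rangle}b(x)\,\theta_x .$$

\begin{lemma}\label{local}
Suppose that $a$ is even, or that $\sigma$ fixes all components and all branches of nodes. Then $\chi_\sigma(L)=\sum_Y\chi_Y$, where $Y$ runs over representatives of the $\sigma$-orbits of components.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the dual graph of $C$. The space $H^0(C,\omega_C)$ is an extension of $H_1(\Gamma,\mathbb C)$ by $\bigoplus_YH^0(Y,\omega_Y)$. Hence $\chi_\sigma(\lambda)=\sum_Y\lambda(\sigma_Y)$ up to an element of order at most $2$, which vanishes if all components and branches are fixed.

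The fibre of $\psi_j$ is the cotangent line at the $j$-th marked point. A boundary divisor is locally cut out by the product of the smoothing parameters of the corresponding nodes. So the fibre of its ideal sheaf is $\bigotimes (T_x^*\otimes T^*_{x'})$, where $\{x,x'\}$ runs over the pairs of branches of those nodes; see \cite[Chapter XIII]{ACG}. The eigenvalue of $\sigma$ on this line is the sum of $\theta_x$ over the orbits of these branches. The formula follows.
\end{proof}

\section{Cyclic covers and the Hodge line}\label{s2}

\subsection{Signatures and branch data}

Let $Y$ be a smooth connected projective curve of genus $\gamma\geq 0$, with an automorphism $\sigma$ whose order $e>1$ is a power of a prime $p$. Let $h$ be the genus of $Y/\langle\sigma\rangle$, and let $m_1\geq\cdots\geq m_r>1$ be the ramification indices over the branch points. Then
\begin{equation}\label{RH}
2\gamma-2=e\Big(2h-2+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)\Big).
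\end{equation}
At a point $x$ over the $j$-th branch point we have $\theta_x=u_j^{-1}/m_j$ for a unit $u_j\in\Zp^\times$, well defined modulo $m_j$. We call $(e;h;m_1,\ldots,m_r)$ the \textit{signature} of $\sigma$ and $(u_1,\ldots,u_r)$ its \textit{branch data}.

By Riemann's existence theorem, given divisors $m_j>1$ of $e$ and units $u_j$, such a pair $(Y,\sigma)$ exists if and only if
\begin{equation}\label{sum}
\sum_j \frac{u_j}{m_j}\in\Zp
\end{equation}
and either $h\geq 1$ or $m_1=e$; compare \cite{Hv}. For $r>0$, condition \eqref{sum} can be met if and only if the number of indices $j$ with $m_j=m_1$ is at least $2$, and is even when $p=2$. Thus the signatures occurring in genus $\gamma$ are described by purely numerical conditions. Note that if $\sigma$ has a fixed point, then it has a second one.

\subsection{The determinant of an automorphism}

Let $\{x\}$ be the fractional part of $x$. Put $((x))=\{x\}-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. The Dedekind sum is $s(u,m)=\sum_{k \bmod m}((k/m))((ku/m))$.

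\begin{lemma}\label{det}
We have
\begin{equation}\label{dedekind}
\lambda(\sigma)=\frac{\gamma-h}{2}-\sum_js(u_j,m_j)\qquad\mbox{in }\Q/\Z.
\end{equation}
Consequently $4\lambda(\sigma)=-\Phi$ in $\Q/\Zp$, where
$$\Phi=\sum_j\frac{u_j+u_j^{-1}}{3m_j}.$$
\end{lemma}

\begin{proof}
By the Chevalley--Weil formula \cite{CW}, for $0<k<e$ the eigenvalue $k/e$ occurs in $H^0(Y,\omega_Y)$ with multiplicity $d_k=h-1+\sum_j\{-ku_j/m_j\}$. As $\sum_k d_k=\gamma-h$, we get
$$\lambda(\sigma)=\frac{\gamma-h}{2}+\sum_k((k/e))\,d_k.$$
Only the odd part $-\sum_j((ku_j/m_j))$ of the function $k\mapsto d_k$ contributes to the last sum. The sum of $((k/e))$ over the $k \bmod e$ with $k\equiv k_0\pmod{m_j}$ is $((k_0/m_j))$. This gives \eqref{dedekind}.

For coprime positive integers $u,m$, the reciprocity law \cite{RG} reads
$$s(u,m)+s(m,u)=-\frac14+\frac1{12}\Big(\frac um+\frac1{um}+\frac mu\Big).$$
If $m>1$ is a power of $p$, then $4s(m,u)\in u^{-2}\Z\subset\Zp$ and $m/3u\in\Zp$. So $4s(u,m)\equiv(u+u^{-1})/3m$ modulo $\Zp$. The right side, for $u\in\Zp^\times$, depends only on $u$ modulo $m$: indeed
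$$(u+u^{-1})-(v+v^{-1})=(u-v)\Big(1-\frac1{uv}\Big),$$
and the last factor is divisible by $3$ when $p=3$ and $u\equiv v\pmod 3$.
\end{proof}

\subsection{The order of the determinant}

\begin{definition}\label{nu}
To a signature we attach a power $\nu$ of $p$. If $r\leq 2$, we put $\nu=1$. If $r\geq 3$, we define it as follows.
\begin{itemize}
\item For $p\geq 5$, we put $\nu=m_3$.
\item For $p=3$, we put
$$\nu=\begin{cases}3m_3&\mbox{if }m_3<m_1;\\ m_3/3&\mbox{if exactly four $m_j$ equal $m_1$, and none equals $m_1/3$;}\\ m_3&\mbox{otherwise.}\end{cases}$$
\item For $p=2$, we put
$$\nu=\begin{cases}\lceil m_3/8\rceil&\mbox{if }m_3=m_1;\\ m_3/2&\mbox{if $m_3\leq m_1/4$, and an odd number of $m_j$ equal $m_3$;}\\ \lceil m_3/4\rceil&\mbox{otherwise.}\end{cases}$$
\end{itemize}
\end{definition}

\begin{proposition}\label{order}
As $(Y,\sigma)$ runs over the pairs with a given signature, the largest order of $4\lambda(\sigma)$ is $\nu$.
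\end{proposition}

\begin{proof}
We have to find the largest order of $\Phi$ in $\Q/\Zp$. The case $r=0$ is clear, so let $r>0$ and $M=m_1=m_2$. After changing $u_1$ by a multiple of $M$, we may assume that $\sum_j u_j/m_j=0$. Put $w=-1/(u_1u_2)$. Since $u_1+u_1^{-1}+u_2+u_2^{-1}=(u_1+u_2)(1-w)$, we have
\begin{equation}\label{Phi}
3\Phi=\sum_{j\geq3}\frac{u_j^{-1}+wu_j}{m_j}.
\end{equation}
This settles the case $r=2$, so let $r\geq 3$. If $m_3<M$, the units $u_1,u_3,\ldots,u_r$ may be chosen freely. They determine $u_2$, and $w\equiv u_1^{-2}\pmod{M/m_3}$.

\smallskip
\textit{The case $p\geq5$.} By \eqref{Phi}, the order divides $m_3$. If $m_3<M$, choose the $u_j$ with $m_j=m_3$ so that their sum is a unit. As $w$ takes at least two values modulo $p$, some choice of $u_1$ makes $3m_3\Phi$ a unit.

If $m_3=M$, we use $3\Phi=\sum_j u_j^{-1}/m_j$. Choose the $u_j$ with $m_j=M$ to be congruent modulo $p$ to $1,1,-2$ or to $1,1,1,-3$, followed by pairs $1,-1$. Then $3M\Phi$ is congruent to $3/2$ or $8/3$, so it is a unit.

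\smallskip
\textit{The case $p=3$.} If $m_3<M$, then $u_j^{-1}+wu_j\equiv 2u_j\pmod 3$. So by \eqref{Phi} the order divides $3m_3$, with equality when the sum of the $u_j$ with $m_j=m_3$ is a unit.

Let $m_3=M$, and let $\epsilon_j=\pm1$ be congruent to $u_j$ modulo $3$. We have
\begin{equation}\label{eps}
u_j+u_j^{-1}=2\epsilon_j+\frac{(u_j-\epsilon_j)^2}{u_j}.
\end{equation}
Hence $3M\Phi\equiv2(E_0+3E_1)\pmod 9$, where $E_0$ and $E_1$ are the sums of the $\epsilon_j$ with $m_j=M$ and $m_j=M/3$ respectively. The only constraint on the signs is $3\mid E_0$. So the order divides $M$, with equality exactly when $E_0/3+E_1$ is prime to $3$. If some $m_j$ equals $M/3$, we can achieve this by choosing its sign. If none does, we can achieve it with $E_0=3$ or $E_0=6$, unless exactly four $m_j$ equal $M$.

In the remaining case $E_0=E_1=0$, so the order divides $M/3$. We may assume $M\geq 9$ and, after renumbering, $u_1=1+3x$ and $u_2=1+3y$. Replace $(x,y)$ by $(x+z,y-z)$. By \eqref{eps}, the value of $3M\Phi$ modulo $27$ is then a constant plus $9((x+z)^2+(y-z)^2)$. This is not constant in $z$, so the order $M/3$ is attained.

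\smallskip
\textit{The case $p=2$.} Let $\epsilon_j=\pm1$ be congruent to $u_j$ modulo $4$, and put $E=\sum_j\epsilon_jM/m_j$. Then $4\mid E$, and \eqref{eps} gives $3M\Phi\equiv2E\pmod{16}$. So the order divides $\lceil M/8\rceil$.

If $m_3=M/2$, negate $u_3$. If $m_3=M$, then also $m_4=M$, and we negate two of $u_2,u_3,u_4$ having the same sign $\epsilon_j$. In both cases the relation $\sum_j u_j/m_j=0$ is restored by changing $u_1$ by a multiple of $4$, and $E$ changes by $\pm4$. So the order $\lceil M/8\rceil=\nu$ is attained.

Finally let $m_3\leq M/4$. Then $w\equiv1\pmod4$, and each numerator in \eqref{Phi} is twice a unit. If an odd number of $m_j$ equal $m_3$, the order is $m_3/2$ for all branch data. Otherwise it divides $\lceil m_3/4\rceil$. Negating $u_3$ and adjusting $u_2$ changes $w$ by a multiple of $8$, hence changes $3m_3\Phi$ by $4$ modulo $8$. So this bound is attained.
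\end{proof}

\begin{corollary}\label{bound}
Suppose $\gamma\leq g$. Then $A_g\lambda(\sigma)=0$, unless $\gamma=g$, the number $q=2g+4$ is a power of $2$, and the signature is $(q;0;q,q,q/4)$. In that case $4\lambda(\sigma)$ has order exactly $q/8$.
\end{corollary}

\begin{proof}
As $4\mid A_g$, we may assume $\nu>1$, so that $r\geq3$. From \eqref{RH} we get
$$2\gamma\geq \frac{m_1}{m_3}(m_3-1),$$
with equality only if $h=0$ and $r=3$. Comparing with Definition \ref{nu}, we find $\nu\leq2\gamma+1$ if $p\geq5$, and $\nu\leq2\gamma+3$ if $p=3$. If $p=2$ we find $4\nu\leq\gamma+2$, with equality only if $h=0$, $r=3$ and $m_1=4m_3$. For that signature, the order of $4\lambda(\sigma)$ was computed in the last paragraph of the previous proof.
\end{proof}

\section{Test curves}\label{s3}

In this section we assume that the class $L$ in \eqref{L} is Cartier, and apply Lemmas \ref{descent} and \ref{local} to particular curves.

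\subsection{Covers with three branch points}

Let $x$ be a fixed point of an automorphism of a smooth curve. To \textit{attach a tail} of type $t=(i,S)$ at $x$ means the following. If $t=(0,\emptyset)$, we do nothing. If $t=(0,\{j\})$, we make $x$ the $j$-th marked point. Otherwise we glue at $x$ a smooth curve of genus $i$ with marked points $S$, and extend the automorphism by the identity. In all cases the tail contributes $-b_t\theta_x$ to $\chi_\sigma(L)$.

\begin{lemma}
The coefficient $a$ is divisible by $4$.
\end{lemma}

\begin{proof}
Consider the signatures $(4;0;4,4,2,2,2)$ and $(4;0;4,4,4,4)$, with all $u_j=1$. Both curves have genus $3$. As $s(1,2)=0$ and $s(1,4)=1/8$, formula \eqref{dedekind} gives $\lambda(\sigma)=1/4$ for the first and $\lambda(\sigma)=0$ for the second. Attach to each a tail of type $(g-3,P)$ at a fixed point, where $\theta_x=1/4$. The two values of $\chi_\sigma(L)$ differ by $a/4$.
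\end{proof}

From now on we write $a=4a'$.

\begin{construction}
Let $q$ be a power of $p$ and let $d<q$ be a divisor of $q$, with $d>1$ if $p=2$. Let $T(q,d)$ be the curve with signature $(q;0;q,q,q/d)$ and branch data $(1,-d-1,1)$. It has genus $\gamma=(q-d)/2$. Over the first two branch points lie fixed points $x,x'$, and over the third lies an orbit of $d$ points $y$. Using \eqref{Phi}, we have
$$\theta_x=\frac1q,\qquad\theta_{x'}=-\frac1{(d+1)q},\qquad\theta_y=\frac dq,\qquad4\lambda(\sigma)=-\frac{d(d+2)}{3(d+1)q}.$$
\end{construction}

Suppose $\gamma\leq g$. Attaching tails of types $t$ and $t'$ at $x$ and $x'$, we obtain
\begin{equation}\label{twotails}
\frac{d(d+2)}{3}\,a'+(d+1)b_t-b_{t'}\equiv0\pmod q\qquad\mbox{whenever }t+t'=(g-\gamma,P).
\end{equation}
Observe that if $t=(i,S)$, then $b_{t'}=b_{i+\gamma,S}$.

\subsection{Odd primes}

\begin{proposition}\label{odd}
Let $q>1$ be a power of an odd prime $p$.
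\begin{itemize}
\item[i)] If $q\mid A_g$, then $q\mid a$.
\item[ii)] If $q\leq2g-1$, then $q\mid c$.
\item[iii)] If $q\leq2g-2i+1$, then $q\mid b_{i,S}$, except possibly when $p=3$ and $q=2g+1$. In that case $q\mid b_{0,S}+b_{0,S'}+b_{0,S''}$ whenever $P=S\sqcup S'\sqcup S''$.
\item[iv)] If $d\mid q$, $1<d<q$, $\gamma=(q-d)/2$ and $0\leq i\leq g-\gamma$, then $b_{i+\gamma,S}\equiv b_{i,S}\pmod q$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $(p,d)\neq(3,1)$, so that $d+2$ is a unit. Exchanging $t$ and $t'$ in \eqref{twotails} and subtracting, we get $b_t\equiv b_{t'}$. This proves iv). Taking $t=(0,\emptyset)$ now gives $da'/3\equiv0$, and then $db_t\equiv0$ for all $t$ occurring in \eqref{twotails}. For $p\geq5$, the choice $d=1$ proves i) and iii). For $p=3$ and $q\geq9$, the choice $d=3$ proves i). This implies i) for $q=3$, since $9\mid A_g$.

Put $s=g-(q-1)/2$, and consider $T(q,1)$ with its three fixed points $x,x',y$. If $s\geq0$, then $a\lambda(\sigma)=0$ by i).

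Suppose $s\geq1$, and let $t=(i,S)$ with $i\leq s-1$. Attach a tail of type $t$ at $x'$. Join $x$ to $y$ through a smooth curve of genus $s-1-i$ with marked points $P\setminus S$, on which $\sigma$ acts trivially. If this curve would be unstable, identify $x$ with $y$ instead. We obtain
$$2c-\tfrac12b_t\equiv0\pmod q.$$
Taking $t=(0,\emptyset)$ proves ii). It follows that $q\mid b_{i,S}$ for all $i\leq s-1$, and \eqref{twotails} with $d=1$ gives $b_{s,S}\equiv2b_{0,P\setminus S}\equiv0$. This proves iii) when $s\geq1$.

There remains the case $p=3$, $s=0$. Attaching tails at the three fixed points gives $b_{0,S}-\frac12b_{0,S'}+b_{0,S''}\equiv0\pmod q$. All three coefficients are divisible by $q/3$, by the case already treated, and $-\frac12\equiv1\pmod3$. This completes the proof of iii).
\end{proof}

\subsection{The prime two}

\begin{proposition}\label{even}
Let $q>1$ be a power of $2$.
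\begin{itemize}
\item[i)] If $q\leq2g+2$, then $q\mid 2a$.
\item[ii)] If $q\leq2g-2$, then $q\mid c$.
\item[iii)] If $q\leq2g-2i$, then $q\mid b_{i,S}$.
\item[iv)] If $d\mid q$, $1<d<q$, $\gamma=(q-d)/2$ and $0\leq i\leq g-\gamma$, then $b_{i+\gamma,S}\equiv b_{i,S}\pmod q$, except possibly when $(q,d)=(2g+4,4)$. In that case $b_{g,S}\equiv b_{0,S}+2a\pmod q$.
\end{itemize}
\end{proposition}

\begin{proof}
We assume $q\geq4$; the statements for $q=2$ will follow along the way. Put $s=g-q/2+1$, so that $T(q,2)$ has genus $g-s$.

Suppose $s\geq0$. The curve with signature $(q;0;q,q,q/2)$ and branch data $(1,1,-1)$ has $\Phi=0$. Attaching one tail of type $(s,P)$ at a fixed point gives $q\mid b_{s,P}$. Then \eqref{twotails} with $d=2$ and $t'=(0,\emptyset)$ gives $q\mid8a'$. This proves i), and shows that $a\lambda(\sigma)=0$ on $T(q,2)$.

Suppose $s\geq1$ and $t+t'=(s-1,P)$. Let $\{y,y'\}$ be the third orbit of $T(q,2)$. Glue $y$ and $y'$ to the points $\pm1$ of a copy of $\PP^1$ on which $\sigma$ acts by $z\mapsto-z$. Attach tails of type $t$ at $x$ and of type $t'$ at $0\in\PP^1$. If $t'=(0,\emptyset)$, omit $\PP^1$ and identify $y$ with $y'$. We obtain
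\begin{equation}\label{bridge}
\frac{b_t+2c}{q}+\frac{b_{t'}}2=0\qquad\mbox{in }\Q/\Z.
\end{equation}
For $q=4$, doubling this relation shows that $b_{i,S}$ is even for $i\leq g-2$. By symmetry all $b_{i,S}$ are even. For general $q$, taking $t=(0,\emptyset)$ in \eqref{bridge} now gives $q\mid2c$. Hence $q\mid b_{i,S}$ for all $i\leq s-1$, which is iii).

Suppose $s\geq2$. Glue $y,y',x$ to the points $1,-1,\infty$ of the same $\PP^1$, and attach a tail of type $(s-2,P)$ at $0$. As $b_{s-2,P}$ is even, we obtain $c\,(3/q+1/2)=0$ in $\Q/\Z$. So $q\mid c$. This proves ii), including the case $q=2$, because $4\leq2g-2$.

For iv) we use \eqref{twotails} with $t=(i,S)$. We have $q/d\leq q/2\leq2\gamma\leq2g-2i$, so $q\mid db_t$ by iii). It remains to examine the term $d(d+2)a'/3$. If $d\geq8$, it is a multiple of $4a$. As $q/4\leq\gamma\leq g$, part i) applied to $q/2$ shows that $q\mid4a$. If $d=2$ or $d=4$, the term equals $2a/3$ or $2a$ respectively. By i) it vanishes modulo $q$ unless $q>2g+2$, and since $\gamma\leq g$ this happens only for $(q,d)=(2g+4,4)$.
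\end{proof}

\section{Components with a rotation of large order}\label{s4}

Let $C$ be a stable $n$-pointed curve of genus $g$, and let $\sigma$ be an automorphism whose order is a power of $p$. By stability, $C$ has at most one special point of any given type $(0,S)$. So all such points are fixed by $\sigma$.

\begin{proposition}\label{large}
Let $Y$ be a component of $C$, and let $x\in B_Y$ have stabilizer of order $q$ in $G=\langle\sigma_Y\rangle$. Suppose that one of the following holds:
\begin{itemize}
\item[i)] $x$ is non-separating and $q\geq2g$;
\item[ii)] $x$ is separating of type $(i,S)$ and $q\geq2g-2i+2$;
\item[iii)] $x$ is separating of type $(0,S)$ and $q=2g+1$.
\end{itemize}
Then $\sigma_Y$ has signature $(q;0;q,q,m)$ for some $m>1$, and it fixes every point of $B_Y$. Moreover, $m=q$ is possible only in case iii).
\end{proposition}

\begin{proof}
Let $\gamma$ be the genus of $Y$. Let $B^+\subset B_Y$ consist of $x$, the non-separating points, and the separating points whose type has positive genus. The other points of $B_Y$ are fixed by $G$. Put $\kappa=2\gamma-2+|B^+|$.

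We first bound $\kappa$. The branches on $Y$ fall into groups. A group consists either of the two branches of a node joining $Y$ to itself, or of the $k$ branches leading to one connected component $Z$ of the union of the other irreducible components of $C$. A group contributes $1$, respectively $p_a(Z)+k-1$, to $g-\gamma$. This is at least half the size of the group, unless $k=1$ and $p_a(Z)=0$. Therefore
$$\kappa\leq2g-2\ \mbox{ if $x$ is non-separating,}\qquad\kappa\leq2g-2i-1\ \mbox{ if $x$ has type $(i,S)$.}$$
So $\kappa\leq q-2$ in all three cases, and $\kappa\leq q-3$ in case ii).

Let $H\subset G$ be the stabilizer of $x$, and let $h$ be the genus of $Y/H$. Give a point $z\in Y/H$ the weight $1$ if it lies under $B^+$. Otherwise give it the weight $1-1/m_z$, where $m_z$ is the ramification index over $z$. By the Riemann--Hurwitz formula, $\kappa/q$ equals $2h-2$ plus the sum of all weights.

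The group $H$ has a second fixed point $x'$. The images of $x$ and $x'$ have weight $1$ and at least $1-1/q$ respectively. So if $W$ is the sum of the remaining weights, then
$$2h+W\leq\frac{\kappa+1}{q}<1.$$
Every non-zero weight is at least $1/2$. Hence $h=0$, $B^+\subset\{x,x'\}$, and there is at most one further branch point. If there were none, $Y$ would be rational with $B_Y\subset\{x,x'\}$, contradicting stability. So $H$ acts with signature $(q;0;q,q,m)$, where $m>1$, and it fixes $B_Y$ pointwise.

If $m=q$, then $\kappa=q-3+|B^+|$. This forces $B^+=\{x\}$ and $\kappa=q-2$. The first equality excludes case i), because a component cannot have exactly one non-separating point. The second excludes case ii).

It remains to see that $G=H$. If not, the non-trivial cyclic group $G/H$ has two fixed points on $Y/H\cong\PP^1$. The stabilizer in $G$ of a point over either of them surjects onto $G/H$. It therefore equals $G$, since $G$ is a cyclic $p$-group. So $G$ fixes two of the fixed points of $H$. There are at most three of these and $G$ permutes them, so $G$ fixes $x$. This contradicts $G\neq H$.
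\end{proof}

\section{The Picard group of the moduli space of stable curves}\label{s5}

\begin{theorem}\label{main}
Let $g\geq3$ and $n\geq0$. The class $L=a\lambda+c\,\delta_{\irr}+\sum b_{i,S}\,\delta_{i,S}$ belongs to $\Pic(\Mc_{g,n})$ if and only if the following conditions hold:
\begin{itemize}
\item[a)] $A_g\mid a$;
\item[b)] $\Lambda(2g-1)\mid c$;
\item[c)] $\Lambda(2g-2i+1)\mid b_{i,S}$ for every type $(i,S)$;
\item[d)] $b_{i+\gamma,S}\equiv b_{i,S}\pmod q$ whenever $q$ is a prime power, $d$ is a divisor of $q$ with $1<d<q$, $\gamma=(q-d)/2$, $S\subset P$ and $0\leq i\leq g-\gamma$.
\end{itemize}
These conditions are subject to two modifications:
\begin{itemize}
\item[c$'$)] if $q=2g+1$ is a power of $3$, then for $i=0$ condition c) is replaced by the conditions $\Lambda(2g)\mid b_{0,S}$ for all $S$, and $q\mid b_{0,S}+b_{0,S'}+b_{0,S''}$ for all decompositions $P=S\sqcup S'\sqcup S''$, empty parts being allowed;
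\item[d$'$)] if $q=2g+4$ is a power of $2$, then for this $q$ and $d=4$ condition d) is replaced by $b_{g,S}\equiv b_{0,S}+2a\pmod q$ for all $S$.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by Propositions \ref{odd} and \ref{even}. Assume conversely that they hold. In particular $4\mid a$, and $\Lambda(2g-2i)\mid b_{i,S}$ for all $i<g$. Let $\sigma$ be an automorphism of $p$-power order of a stable curve $C$. By Lemmas \ref{descent} and \ref{local}, it suffices to show that $\chi_Y=0$ for every component $Y$.

We begin with the exceptional case of Corollary \ref{bound}, in which $Y$ has genus $g$ and $\sigma_Y$ has signature $(q;0;q,q,q/4)$, with $q=2g+4$. All special points of $Y$ are separating with type of genus $0$, so they are fixed. Thus the two fixed points of $\sigma_Y$ carry types $(0,S)$ and $(0,P\setminus S)$, where a point that is not special is given the type $(0,\emptyset)$. We have $q/4\mid a$, and $4\lambda(\sigma_Y)$ has order $q/8$, so $a\lambda(\sigma_Y)=2a/q$. The coefficients $b_{0,S}$ and $b_{0,P\setminus S}=b_{g,S}$ are divisible by $q/2$. Hence
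$$\chi_Y=\frac{2a+b_{0,S}-b_{g,S}}{q},$$
which vanishes by d$'$).

In all other cases $a\lambda(\sigma_Y)=0$, by a) and Corollary \ref{bound}. If $b(x)\theta_x=0$ for all $x\in B_Y$, we are done. Otherwise choose $x$ with $b(x)\theta_x\neq0$, and let $q$ be the order of $\theta_x$. Then $q\nmid b(x)$. By b), c) and c$'$), one of the hypotheses of Proposition \ref{large} holds, and in case iii) we have $p=3$. So $\sigma_Y$ has signature $(q;0;q,q,m)$ and fixes $B_Y$ pointwise. Let $(u_1,u_2,u_3)$ be its branch data.

Suppose $m=q$. Then $q=2g+1$ is a power of $3$ and $Y$ has genus $g$. The three fixed points carry types $(0,S),(0,S'),(0,S'')$ with $P=S\sqcup S'\sqcup S''$. By \eqref{sum}, the units $u_j$ are congruent to each other modulo $3$. The three labels are divisible by $q/3$. So
$$\chi_Y=\pm\frac{b_{0,S}+b_{0,S'}+b_{0,S''}}{q},$$
which vanishes by c$'$).

Suppose $m<q$, and put $d=q/m$. Then $1<d<q$, the genus of $Y$ is $\gamma=(q-d)/2$, and $m\leq q/2\leq2\gamma$. There are exactly two fixed points $x,x'$. By \eqref{sum}, the element
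$$\theta_x+\theta_{x'}=\frac{u_1+u_2}{u_1u_2\,q}$$
has order $m$.

If $x$ is non-separating, then $x'$ is a non-separating special point as well, and $\gamma\leq g-1$. So $m\mid c$ by b), and $\chi_Y=-c(\theta_x+\theta_{x'})=0$.

If $x$ is separating of type $(i,S)$, then $x'$ carries the type $(g-\gamma-i,P\setminus S)$, whose coefficient is $b_{i+\gamma,S}$. Therefore
$$-\chi_Y=b_{i,S}(\theta_x+\theta_{x'})+(b_{i+\gamma,S}-b_{i,S})\,\theta_{x'}.$$
The first term vanishes because $m\leq2\gamma\leq2g-2i$. The second vanishes by d), since the case of d$'$) was treated at the start.
\end{proof}

When $n=0$, we write $b_i$ and $\delta_i$ for $b_{i,\emptyset}$ and $\delta_{i,\emptyset}$. Condition c$'$) is then empty, and d$'$) says that $g+2$ divides $a$.

\begin{corollary}\label{indices}
On $\Mc_g$, the least positive Cartier multiple of $\delta_{\irr}$ is $\Lambda(2g-1)\delta_{\irr}$. The least positive Cartier multiple of $\lambda$ is $2A_g\lambda$ if $g+2$ is a power of $2$, and $A_g\lambda$ otherwise. As $g\to\infty$,
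$$\log\,[\Pic(\Mst_g):\Pic(\Mc_g)]\sim\tfrac34\,g^2.$$
\end{corollary}

\begin{proof}
The first two statements are read off from Theorem \ref{main}. By the prime number theorem, $\log\Lambda(x)\sim x$. So the subgroup defined by a), b), c) and d$'$) has an index whose logarithm is asymptotic to $\sum_{1\leq i\leq g/2}(2g-2i)\sim\frac34g^2$. Condition d) involves only powers $q\leq4g$ of primes $p\leq2\sqrt g$. It holds as soon as every $b_i$ is divisible by all these powers, so it changes the logarithm by $O(g^{3/2}\log g)$.
\end{proof}

\begin{example}
In genus $3$ and $4$ we obtain
$$\Pic(\Mc_3)=\langle1260\lambda,\ 60\delta_{\irr},\ 120\delta_1\rangle,\qquad\Pic(\Mc_4)=\langle1260\lambda,\ 420\delta_{\irr},\ 2520\delta_1,\ 120\delta_2\rangle.$$
In general the group is not spanned by multiples of the standard classes. For $g=11$, the conditions at the prime $2$ on the $b_i$ are that all of them are divisible by $16$, that $32\mid b_3$, and that $b_1\equiv b_2\pmod{32}$.
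\end{example}

\section{Application to the moduli space of smooth curves}\label{s6}

Let $\Sigma_g$ be the finite set of signatures of automorphisms of prime power order in genus $g$, as described numerically in section \ref{s2}. With $\nu$ as in Definition \ref{nu}, put
\begin{equation}\label{kg}
k_g=4\,\lcm\{\nu(\mathbf s):\mathbf s\in\Sigma_g\}.
\end{equation}

\begin{theorem}\label{smooth}
For $g\geq3$, the group $\Pic(M_g)$ is freely generated by $k_g\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{ACthm} and Lemma \ref{descent}, the generator is $k\lambda$, where $k$ is the least common multiple of the orders of the elements $\lambda(\sigma)$, for $\sigma$ an automorphism of prime power order of a smooth curve of genus $g$. By Proposition \ref{order}, it suffices to show that $4\mid k$.

Take $e=4$ and $h=0$. If $g$ is odd, take two branch points of index $4$ with data $1,1$, and $g$ branch points of index $2$. If $g$ is even, take four branch points of index $4$ with data $1,1,1,-1$, and $g-3$ branch points of index $2$. In both cases the cover has genus $g$, and \eqref{dedekind} gives $\lambda(\sigma)=g/2-1/4$, which has order $4$.
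\end{proof}

For example, $k_3=252$, $k_4=180$, $k_5=132$ and $k_6=32760$. Away from the primes $2$ and $3$, the signatures can be eliminated from the formula. Let $s_p(v)$ be the sum of the digits of $v$ in base $p$.

\begin{corollary}\label{digits}
Let $p\geq5$ and $q=p^k$ with $k\geq1$. Write $2g=uq+v$ with $0\leq v<q$. Then
$$q\mid k_g\quad\Longleftrightarrow\quad u+s_p(v)\geq k(p-1).$$
In particular, $p\mid k_g$ if and only if $p=\lfloor2g/t\rfloor+1$ for some integer $t\geq1$.
\end{corollary}

\begin{proof}
We have $q\mid k_g$ if and only if some signature in $\Sigma_g$ has $q\mid m_3$. Passing to the subgroup of order $q$, this is equivalent to the existence of an automorphism of order $q$ with at least three fixed points. By \eqref{RH}, one exists if and only if $2g-(q-1)$ is a sum of terms $2q$ and $q-d$, with $d$ a proper divisor of $q$.

Put $y=q-1-v$, so that $2g-(q-1)=uq-y$ and $s_p(y)=k(p-1)-s_p(v)$. The condition says that, for some $j\geq0$, the number $y+jq$ is a sum of at most $u+j$ proper divisors of $q$. Here the number of unused terms $q$ is automatically even, because $uq-y$ and all the $q-d$ are even. The least number of proper divisors with sum $y+jq$ is $s_p(y)+jp$. So the condition is $s_p(y)\leq u$, as claimed.

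For $k=1$ the condition reads $(u+1)(p-1)\leq2g$. As $u+1$ is the least $t$ with $2g<tp$, this is equivalent to $t(p-1)\leq2g<tp$ for some $t\geq1$.
\end{proof}

\begin{corollary}
For every $g\geq3$, the restriction map $\Pic(\Mc_g)\to\Pic(M_g)$ is not surjective. Its cokernel is cyclic of order $\exp((2+o(1))g)$ as $g\to\infty$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the image is generated by $A_g\lambda$ or by $2A_g\lambda$. Bertrand's postulate provides a prime $p$ with $g+1<p<2g$. This prime divides $A_g$, and by Corollary \ref{digits} it does not divide $k_g$.

The numbers $\lfloor2g/t\rfloor$ take $O(\sqrt g)$ values. Every prime power dividing $k_g$ is at most $2g+3$, by Corollary \ref{bound}. So $\log k_g=O(\sqrt g\log g)$, whereas $\log A_g\sim2g$.
\end{proof}

\end{document}
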